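\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\RM}{\mathbb{RM}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Arbitrary patterns in random ordered matchings]
{Cliques with arbitrary sets of patterns in random ordered hyper-matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

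\begin{abstract}
The relative position of two edges of an ordered $r$-uniform matching is called
a pattern. For a set $\cP$ of patterns, a $\cP$-clique is a matching in which
only patterns from $\cP$ occur. Dudek, Grytczuk, Przyby{\l}o, and Ruci\'nski
found the order of magnitude of the largest $\cP$-clique in a random ordered
matching when $\cP$ is a Boolean cube, and asked for it in general.

We show that for \emph{every} $\cP$ this order is given by the first moment
bound, and also by a variational problem involving only pairs of edges. We
compute it for all triplets of patterns, for all sets of $3$-patterns, and for
a large class of sets containing the cubes. Every rational exponent in $(0,1]$
occurs, and so do logarithmic factors. Finding the order explicitly from the
list of patterns is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}
How large a sub-matching can be found in a random ordered matching if its edges
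may interlace only in prescribed ways? We study this question with no
assumption on the prescription. Definitions and earlier results come first; the
terminology is that of~\cite{DGPR}.

\subsection{Matchings and words}
Fix $r\ge2$. An \emph{$r$-matching of size $n$} is a partition of a linearly
ordered set of $rn$ vertices into $r$-element \emph{edges}, considered up to
order isomorphism. We write edges as increasing vectors $e=(e_1,\dots,e_r)$. A
matching is \emph{$r$-partite} if $e_i<f_{i+1}$ for all its edges $e,f$ and all
$i<r$. Its \emph{projection} onto $I\subseteq[r]$ is the $|I|$-matching with
edges $e_I=(e_i)_{i\in I}$. Giving each edge its own letter turns a matching
into a word. Thus $\{(1,2,4),(3,5,6)\}$ becomes $AABABB$.

\subsection{Patterns and cliques}
An \emph{$r$-pattern} is an $r$-matching of size two, written as a word in $A$
and $B$ that starts with $A$. The $r$-partite patterns form the set
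$\cR^{(r)}$. If every two edges of a matching form a pattern from a set $\cP$,
the matching is a \emph{$\cP$-clique}.

A pattern $P$ is \emph{collectable} if $\{P\}$-cliques of all sizes exist. By
\cite[Proposition~2.1]{DGR}, this is equivalent to the existence of a
$\{P\}$-clique of size three, and also to $P$ being a concatenation of
\emph{blocks} $A^{\lambda_i}B^{\lambda_i}$ or $B^{\lambda_i}A^{\lambda_i}$. The
blocks are unique. They divide $[r]$ into intervals of lengths
$\lambda_1,\lambda_2,\dots$, which we also call blocks. Let
$J(P)\subseteq[r-1]$ be the set of those $j$ for which $j$ and $j+1$ lie in
different blocks. If edges $e,f$ form a collectable pattern $P$, then
\begin{equation}\label{cuts}
j\in J(P)\iff [e_j,e_{j+1}]\cap[f_j,f_{j+1}]\ne\emptyset .
\end{equation}
Collectable patterns $P,Q$ are \emph{harmonious} if $J(P)=J(Q)$. When distinct,
they are a \emph{harmonious pair}.

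The \emph{sign vector} $\sigma(P)\in\{\pm1\}^r$ has $\sigma_i(P)=1$ exactly
when the $i$-th $A$ precedes the $i$-th $B$. For collectable $P$ it is constant
on blocks, and $P$ is determined by $J(P)$ and $\sigma(P)$. To \emph{flip} a
union of blocks means to reverse the signs on it. Let
$[r]=T_0\cup\dots\cup T_t$ be a partition into non-empty unions of blocks of
$P$, with $1\in T_0$. The $2^t$ patterns obtained from $P$ by flipping some of
$T_1,\dots,T_t$ form a \emph{$t$-cube}. A $0$-cube is a single collectable
pattern, and a $1$-cube is a harmonious pair.

\subsection{Cliques in random matchings}
Let $\RM_n^{(r)}$ be a uniformly random $r$-matching on $[rn]$, and let
$z_\cP(n)$ be the size of its largest $\cP$-clique. We write \emph{a.a.s.} for
``with probability tending to one'', and $X_n\sim a_n$ if $X_n/a_n\to1$ in
probability. Dudek, Grytczuk, Przyby{\l}o, and Ruci\'nski posed the following.

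\medskip
\noindent{\bf Problem} (\cite{DGPR}){\bf.} \emph{Find the order of magnitude of
$z_\cP(n)$ for each set $\cP$ of $r$-patterns.}
\medskip

If $\cP$ has no collectable member, then $z_\cP(n)$ is bounded, by Ramsey's
theorem. For one collectable pattern the order is $n^{1/r}$ \cite{DGR}, and
Anastos, Jin, Kwan, and Sudakov \cite{AJKS} proved that $z_\cP(n)/n^{1/r}$
converges. The main theorem of \cite{DGPR} covers cubes.

\begin{thm}[{\cite[Theorem 2.4]{DGPR}}]\label{old}
If $\cP$ is a $t$-cube, then, a.a.s., $z_\cP(n)=\Theta(n^{1/(r-t)})$.
\end{thm}

The same paper settles pairs of patterns (see also \cite{DGPR2}), the set of
Dyck patterns, and some sets containing all of $\cR^{(r)}$ except a sub-cube.
It also reports on several triplets of $3$-patterns. All orders found there are
of the form $n^{1/m}$ or $n^{1-1/m}$. The upper bounds mostly come from the
first moment method, while the lower bounds use the structure of the particular
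set.

\section{New results}
From now on, \emph{every set $\cP$ is assumed to contain a collectable
pattern}. This excludes only the bounded case.

\subsection{Arbitrary sets of patterns}
Let $a_\cP(k)$ be the number of $\cP$-cliques on $[rk]$, and let $X_k$ count
the $\cP$-cliques of size $k$ in $\RM_n^{(r)}$. Then
\begin{equation}\label{first}
\E X_k=\frac{(r!)^k}{(rk)!}\cdot\frac{n!}{(n-k)!}\cdot a_\cP(k).
\end{equation}
The \emph{first moment threshold} is
$\kappa_\cP(n)=\max\{k\le n:\E X_k\ge1\}$.

Our second parameter refers to pairs of edges only. Let $\mu$ be the uniform
probability measure on $\Delta=\{x\in(0,1)^r:x_1<\dots<x_r\}$. We regard points
of $\Delta$ as edges. Two of them \emph{conflict} unless they are disjoint and
form a pattern from $\cP$. A Borel set $U\subseteq\Delta$ is
\emph{$\delta$-sparse} if, for every $x\in U$, the points of $U$ in conflict
with $x$ have measure at most $\delta$. For real $n\ge1$ put
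\[
w_\cP(n)=n\cdot\sup\{\mu(U): U\text{ is $(1/n)$-sparse}\}.
\]
Here is our main result.

\begin{thm}\label{main}
For every $r\ge2$ and every set $\cP$ of $r$-patterns,
$z_\cP(n)\sim\E z_\cP(n)$ and
\[
\E z_\cP(n)=\Theta(\kappa_\cP(n))=\Theta(w_\cP(n)).
\]
The implicit constants depend on $r$ only.
\end{thm}

In particular, the first moment lemma \cite[Lemma 4.3]{DGPR} has a full
converse.

\begin{cor}\label{count}
Let $0\le x\le r-1$. Then $z_\cP(n)=\Theta(n^{1/(r-x)})$ a.a.s.\ if and only if
$a_\cP(k)^{1/k}=\Theta(k^x)$. The same holds with $O$, or with $\Omega$, on
both sides.
\end{cor}

A $t$-cube has $a_\cP(k)=(k!)^t$, so Theorem~\ref{old} is a special case. The
remaining results are applications of Theorem~\ref{main}.

\subsection{Beyond Boolean cubes}
First we show that the upper bound in \cite[Proposition~2.5]{DGPR} is always
sharp. This answers a question from \cite[Section~8.1]{DGPR}.

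\begin{cor}\label{diff}
Let $u\ge1$, let $\cC'$ be the $(t+u)$-cube given by $P$ and
$T_0,\dots,T_{t+u}$, and let $\cC\subset\cC'$ be the $t$-cube in which only
$T_1,\dots,T_t$ may be flipped. Then, a.a.s.,
$z_{\cC'\setminus\cC}(n)=\Theta\big(n^{1/(r-t-u+1/u)}\big)$.
\end{cor}

Next we extend the dimension of a cube to all sets $\cP$. Call $i,j\in[r]$
\emph{linked} if $\sigma_i(P)\sigma_j(P)=\sigma_i(Q)\sigma_j(Q)$ for all
harmonious $P,Q\in\cP$. This is an equivalence relation. Let $t(\cP)+1$ be the
number of its classes. A $t$-cube has $t(\cP)=t$.

\begin{thm}\label{cubes}
Let $t=t(\cP)$. If $\cP$ contains a $t$-cube, as it always does when $t\le1$,
then, a.a.s., $z_\cP(n)=\Theta(n^{1/(r-t)})$. Otherwise, a.a.s.,
$z_\cP(n)=O(n^{1/(r-t+1/t)})$.
\end{thm}

The second bound is attained by a $t$-cube with one pattern removed. The case
$t=0$ gives order $n^{1/r}$ for every set without a harmonious pair. This was
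conjectured in \cite[Sections 8.2 and 8.3]{DGPR} for triplets, and for the Dyck
patterns together with all non-collectable ones.

\subsection{Triplets and 3-patterns}
The first two cases left open in \cite{DGPR} can now be listed in full.

\begin{thm}\label{triplets}
If $|\cP|=3$, then, a.a.s.,
\[
z_\cP(n)=\begin{cases}
\Theta(n^{1/r})&\text{if $\cP$ has no harmonious pair,}\\
\Theta(n^{2/(2r-3)})&\text{if $\cP$ is contained in a $2$-cube,}\\
\Theta(n^{1/(r-1)})&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{three}
If $r=3$ and $|\cP\cap\cR^{(3)}|\le2$, then, a.a.s.,
$z_\cP(n)=\Theta(n^{1/2})$ if $\cP$ has a harmonious pair, and
$z_\cP(n)=\Theta(n^{1/3})$ if it has none.
\end{thm}

When $|\cP\cap\cR^{(3)}|$ equals $3$ or $4$, the order is $n^{2/3}$ or $n$,
respectively \cite{DGPR}.

\subsection{Linear sets of patterns}
For $\cP\subseteq\cR^{(r)}$ let $\cS(\cP)=\{\pm\sigma(P):P\in\cP\}$. Let
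$d(\cP)$ be its VC-dimension, that is, the largest size of a set
$I\subseteq[r]$ on which $\cS(\cP)$ shows all $2^{|I|}$ sign vectors.

A $d$-dimensional subspace $L\subseteq\RR^r$ is \emph{generic} if it projects
bijectively onto any $d$ coordinates. Let $\cT(L)$ be the set of sign vectors
of the open orthants met by $L$. We call $\cP$ \emph{linear} if
$\cS(\cP)=\cT(L)$ for a generic $L$. In this case $d(\cP)=\dim L$, since a
linear relation among coordinates excludes a sign vector on them.

\begin{thm}\label{linear}
Let $\cP\subseteq\cR^{(r)}$ and $d=d(\cP)$. If $\cP$ is linear, then, a.a.s.,
$z_\cP(n)=\Theta(n^{d/r})$. Otherwise, a.a.s., $z_\cP(n)=o(n^{d/r})$.
\end{thm}

Hence every rational number in $(0,1]$ is an exponent. It was also conjectured
in \cite[Section~8.1]{DGPR} that $|\cP|=2^t$ implies
$z_\cP(n)=O(n^{1/(r-t)})$. This is false: a generic plane in $\RR^8$ meets $16$
orthants, so it gives $2^3$ patterns with order $n^{1/4}$, not $O(n^{1/5})$.

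Theorem~\ref{linear} also limits how explicit a general answer to the Problem
can be.

\begin{cor}\label{hard}
It is NP-hard to decide, given $r$ and a list $\cP$ of $\binom r2+1$ patterns
from $\cR^{(r)}$, whether $z_\cP(n)=\Theta(n^{3/r})$ a.a.s.
\end{cor}

\subsection{Rectangles and logarithms}
The order need not be a power of $n$. Let $r=2p$ with $p\ge2$, and write an
edge as $e=(x_1,\dots,x_p,y_1,\dots,y_p)$. It defines the rectangle
$R(e)=[x_1,x_p]\times[y_1,y_p]$ and $p^2$ \emph{marks} $(x_i,y_j)$. Let $\cB_p$
consist of the patterns in which neither rectangle contains a mark of the other
edge. For any $\cP$, let $\cP^*$ be the set of its collectable members.

\begin{thm}\label{logs}
For every $p\ge2$, a.a.s., $z_{\cB_p}(n)=\Theta((n\log n)^{1/p})$. On the other
hand, a.a.s., $z_{\cB_3^*}(n)=o((n\log n)^{1/3})$.
\end{thm}

This refutes the suggestion in \cite[Section 8.3]{DGPR} that non-collectable
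patterns never affect the order. The suggestion is correct up to logarithms.

\begin{prop}\label{clean}
We always have $z_\cP(n)\le\lceil\log_2(rn)\rceil^{r-1}z_{\cP^*}(n)$.
\end{prop}

Finally, a \emph{random box} in $[0,1]^d$ is a product of $d$ intervals whose
ends are independent and uniform. Coffman, Lueker, Spencer, and Winkler
\cite{CLSW} studied the largest number $C_n$ of pairwise disjoint boxes among
$n$ independent random ones. They showed that $\E C_n=\Theta(\sqrt n)$ for
$d=2$. For $d\ge3$ they left a gap between $\Omega(\sqrt n)$ and
$O((n\log^{d-1}n)^{1/2})$.

\begin{prop}\label{boxes}
For every fixed $d\ge2$, $\E C_n=\Theta(\sqrt n)$.
\end{prop}

\subsection{Organization}
Section~\ref{prob} proves Theorem~\ref{main} and its two corollaries.
Section~\ref{comb} contains the proofs of Theorems~\ref{cubes}--\ref{three} and
Proposition~\ref{clean}. Linear sets are treated in Section~\ref{lin},
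rectangles and boxes in Section~\ref{rect}. Section~\ref{open} lists what we
could not decide.

\section{Probabilistic tools}\label{prob}
As in \cite{AJKS}, we generate $\RM_n^{(r)}$ by drawing $n$ independent edges
from $\mu$. By symmetry, the resulting matching is uniform. In this section we
drop the subscript $\cP$ and write $v(\delta)$ for the supremum of the measures
of $\delta$-sparse sets. The function $v$ is non-decreasing,
$w(n)=nv(1/n)$, and $w(1)=1$.

\subsection{Deletion and concentration}
\begin{lemma}\label{del}
We have $\E z(n)\ge w(n)/2$ and $\Var z(n)\le\E z(n)$.
\end{lemma}

\begin{proof}
Let $U$ be $(1/n)$-sparse. On average, $n\mu(U)$ edges fall into $U$, and at
most $\binom n2\mu(U)/n$ pairs of them conflict. Deleting one edge from each
such pair proves the first claim.

Let $z_i$ be the largest size of a clique that does not use the $i$-th edge.
Then $z(n)-z_i\in\{0,1\}$, and this difference vanishes for all edges outside
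any one largest clique. The Efron--Stein inequality (see
\cite[Chapter~3]{BLM}) gives
$\Var z(n)\le\E\sum_i(z(n)-z_i)^2\le\E z(n)$.
\end{proof}

\subsection{Polynomial growth}
The next lemma is the only step in the proof of Theorem~\ref{main} that uses
the structure of patterns. As in the subadditivity argument of \cite{AJKS}, we
place small copies of one configuration along a $\{P\}$-clique. The difficulty
is to find a pattern $P\in\cP$ that fits an unknown sparse set.

\begin{lemma}\label{growth}
There is $c=c(r)>0$ such that $w(Tn)\ge cT^{1/r}w(n)$ for all $T,n\ge1$.
\end{lemma}

\begin{proof}
For $J\subseteq[r-1]$, call $V\subseteq\Delta$ \emph{$J$-split} if there are
numbers $c_j$, $j\in J$, with $x_j<c_j<x_{j+1}$ for all $x\in V$. Let
$\delta=1/n$ and let $U$ be $\delta$-sparse, with $\mu(U)>0$. We first find a
collectable $P\in\cP$ and a $\delta$-sparse, $J(P)$-split set $V$ with
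$\mu(V)\ge c'\mu(U)$, where $c'=c'(r)>0$.

Put $\theta=1/(4r^2)$ and start with $V=U$ and $J=\emptyset$. As long as there
are $j\notin J$ and $c_j$ such that $x_j<c_j<x_{j+1}$ holds on at least a
$\theta$-fraction of $V$, replace $V$ by that part and add $j$ to $J$. At the
end $V$ is $J$-split and $\mu(V)\ge\theta^{r-1}\mu(U)$.

Pick $x,y\in V$ independently and uniformly. By the stopping rule,
$\Pr(x_j<y_i<x_{j+1})\le\theta$ for all $j\notin J$ and $i\in[r]$, and likewise
with $x$ and $y$ exchanged. With probability at least $1/2$ none of these
events occurs. In that case, in each of the intervals into which the $c_j$
divide $(0,1)$, the vertices of one edge all precede those of the other. So $x$
and $y$ form a collectable pattern $P$ with $J(P)=J$. They conflict with
probability at most $\delta/\mu(V)$. Hence, if $\mu(V)>2\delta$, one such $P$
belongs to $\cP$, as required.

If $\mu(V)\le2\delta$, then $\mu(U)\le2\theta^{1-r}\delta$. In this case take
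any collectable $P\in\cP$, and replace $V$ by a subset of
$\prod_{i=1}^r(\frac{i-1}r,\frac ir)$ of measure $r^{-r}\delta$.

Now let $L=\lceil T^{1/r}\rceil$. The numbers $c_j$, $j\in J(P)$, divide
$(0,1)$ into intervals, one for each block of $P$. Cut each interval into $L$
equal parts. Number them from the left if the block begins with $A$, and from
the right otherwise. Let $\psi_\ell$ map each interval onto its $\ell$-th part,
affinely and increasingly. Applied to all coordinates, $\psi_\ell$ preserves
patterns and multiplies $\mu$ by $L^{-r}$. For $\ell\ne\ell'$, an edge of
$\psi_\ell(V)$ and an edge of $\psi_{\ell'}(V)$ always form $P$. Therefore
$\bigcup_\ell\psi_\ell(V)$ is $(\delta/T)$-sparse and has measure
$L^{1-r}\mu(V)$. Since $L\le2T^{1/r}$, we get
$v(\delta/T)\ge c'2^{1-r}T^{1/r-1}v(\delta)$.
\end{proof}

\subsection{Containers and proof of Theorem~\ref{main}}
We use the container method of Kleitman and Winston \cite{KW}. Running it in
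stages to avoid a logarithmic loss is a known device; see \cite{KLRS,MS}. Fix
$N=2^h$. For a Borel set $U\subseteq\Delta$ let
\[
Z(U)=\sum_{k\ge0}\frac{N^k}{k!}\,
\mu^{\otimes k}\{\text{$k$-tuples in $U^k$ that form a $\cP$-clique}\}.
\]

\begin{lemma}\label{cont}
We have $\log Z(\Delta)\le w(N)+2\sum_{j=1}^h j\,w(N/2^j)$.
\end{lemma}

\begin{proof}
Put $v_j=v(2^j/N)$ and $Z_j=\sup\{Z(U):\mu(U)\le v_j\}$. Then $Z_h=Z(\Delta)$
and $Z_0\le e^{Nv_0}=e^{w(N)}$. Fix $1\le j\le h$ and set
\[
\delta=2^{j-1}/N,\qquad f=v_j/\delta=2w(N/2^j).
\]
It suffices to show that $Z_j\le e^{jf}Z_{j-1}$.

Let $\mu(U)\le v_j$. For a finite set $S$ of edges, let $U_S$ consist of the
points of $U$ that conflict with no member of $S$. Let $W_S$ consist of those
$x\in U_S$ for which the points of $U_S$ in conflict with $x$ have measure at
most $\delta$. The set $W_S$ is $\delta$-sparse, so $Z(W_S)\le Z_{j-1}$.

Given a finite clique $K\subseteq U$, start with $S=\emptyset$. While some
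$x\in K\setminus S$ lies outside $W_S$, add it to $S$. As $K$ is a clique, such
an $x$ lies in $U_S$, so each step lowers $\mu(U_S)$ by more than $\delta$. We
end with $|S|\le f$ and $K\setminus S\subseteq W_S$. Sum over the size $i$ of
$S$ and over its $\binom ki$ positions in a $k$-tuple. By Fubini's theorem,
\[
Z(U)\le\sum_{i\le f}\frac{N^i}{i!}\int_{U^i}Z(W_S)\,d\mu^{\otimes i}(S)
\le Z_{j-1}\sum_{i\le f}\frac{(2^{j-1}f)^i}{i!}
\le Z_{j-1}\,2^{(j-1)f}e^f\le e^{jf}Z_{j-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $N=2^h$ with $2n\le N<4n$. Since $v$ is monotone, $w(N)\le4w(n)$. By
Lemma~\ref{growth}, $w(N/2^j)\le c^{-1}2^{-j/r}w(N)$. As $\sum_jj2^{-j/r}$
converges, Lemma~\ref{cont} gives $\log Z(\Delta)\le Cw(n)$ with $C=C(r)$.
Since $\binom nk\le2^{-k}N^k/k!$, we obtain
\[
\Pr(z(n)\ge k)\le\E X_k\le2^{-k}e^{Cw(n)}\qquad\text{for all }k.
\]
Thus $\kappa(n)=O(w(n))$ and $\E z(n)=O(w(n))$.

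Lemma~\ref{growth} also gives $w(n)\ge cn^{1/r}\to\infty$. By Lemma~\ref{del}
and Chebyshev's inequality, $z(n)\sim\E z(n)\ge w(n)/2$. Finally, let
$k=\lceil w(n)/4\rceil-1$. A.a.s.\ there is a clique of size $k+1$, and then
$X_k\ge2$. So for large $n$ we have $\E X_k\ge1$, and hence $\kappa(n)\ge k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
Put $g(k)=k^r/a(k)^{1/k}$. By \eqref{first} and Stirling's formula,
\begin{equation}\label{root}
(\E X_k)^{1/k}=\Theta(n/g(k))\qquad\text{uniformly for }1\le k\le n.
\end{equation}
So $g(k)=\Omega(k^{r-x})$ implies $\kappa(n)=O(n^{1/(r-x)})$, while
$g(k)=O(k^{r-x})$ implies $\kappa(n)=\Omega(n^{1/(r-x)})$. Theorem~\ref{main}
transfers these bounds to $z(n)$.

For the converses, note that \eqref{root} with $n=k$ gives $g(k)=\Omega(k)$.
Hence $\kappa(\lceil Cg(k)\rceil)\ge k$ for a large constant $C$, and
$\kappa(n)=O(n^{1/(r-x)})$ forces $g(k)=\Omega(k^{r-x})$. If
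$z(n)\ge cn^{1/(r-x)}$ a.a.s., then $\E X_k\ge1/2$ for large $k$ and
$n=\lceil(k/c)^{r-x}\rceil$. This gives $g(k)=O(k^{r-x})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{diff}]
We use the encoding from \cite{DGPR}. Number the edges of a $\cC'$-clique of
size $k$ by their left ends. For each $j\ge1$ pick $i\in T_j$ and rank the
edges $e$ by $\sigma_i(P)e_i$. This is a bijection between $\cC'$-cliques and
$(t+u)$-tuples of permutations of $[k]$. The $j$-th permutation inverts a pair
of edges exactly when $T_j$ is flipped in their pattern. So the clique avoids
$\cC$ if and only if each pair is inverted by one of the last $u$ permutations.
There are $e^{O(k)}k^{(u-1/u)k}$ such $u$-tuples, both from above and from
below (\cite{Br}; see also \cite[Theorem~3.4]{GP}). Apply
Corollary~\ref{count} with $x=t+u-1/u$.
\end{proof}

\section{Combinatorial tools}\label{comb}

\subsection{Grids and proof of Theorem~\ref{cubes}}
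We need the following case of a theorem of Gunby and P\'alv\"olgyi on set
partitions. For $t=1$ it is due to Klazar and Marcus \cite{KM} and to Balogh,
Bollob\'as, and Morris \cite{BBM}.

\begin{thm}[{\cite[Theorem 3.2]{GP}}]\label{GP}
For $t\ge1$ and every $(t+1)$-partite $(t+1)$-matching $F$ there is $C$ such
that at most $C^kk^{(t-1/t)k}$ of the $(t+1)$-matchings of size $k$ contain no
copy of $F$.
\end{thm}

\begin{lemma}\label{grid}
For $2\le q\le r$ there is a $q$-partite $q$-matching $F_q$ with the following
property. Suppose that the projection of a $\cP$-clique onto a $q$-element set
$I$ contains $F_q$. Then $\cP$ has mutually harmonious members $P_\eps$,
$\eps\in\{\pm1\}^q$, with $\sigma(P_\eps)_I=\pm\eps$.
\end{lemma}

\begin{proof}
Index the edges of $F_q$ by $[M]^q$, with $M$ large. Order the $h$-th part by
the $h$-th coordinate of the index, breaking ties arbitrarily. A copy of $F_q$
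attaches an edge of the clique to each point of $[M]^q$.

Color each box $\prod_{h=1}^q\{a_h<b_h\}$ by the list of patterns formed by its
pairs of opposite corners. By the product Ramsey theorem \cite{GRS}, there are
$q$ seven-element subsets of $[M]$ in whose product all boxes have the same
color. Identify this product with $\{-3,\dots,3\}^q$. Two of its points whose
difference has sign vector $\eps\in\{\pm1\}^q$ then form a pattern
$P_\eps\in\cP$ that depends on $\eps$ only, and
$\sigma(P_\eps)_I=\pm\eps$.

The points $0,\eps,2\eps$ show that $P_\eps$ is collectable. Among the points
$0,\eps',2\eps,2\eps+\eps'$, two disjoint pairs form $P_{\eps'}$ and the other
four pairs form $P_\eps$. If $j\in J(P_\eps)\setminus J(P_{\eps'})$, then by
\eqref{cuts} the intersection graph of the four intervals $[e_j,e_{j+1}]$ is a
$4$-cycle. This is impossible for intervals, so all the sets $J(P_\eps)$ are
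equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubes}]
Let $I\ni1$ contain one representative of each of the $t+1$ classes. A
$\cP$-clique on $[rk]$ is determined by
\begin{enumerate}
\item the position of each vertex within its edge (the \emph{trace} used in
\cite{DGPR});
\item for each $j\notin I$, the projection onto $\{i,j\}$, where $i\in I$ is
linked to $j$;
\item the projection onto $I$.
\end{enumerate}
There are at most $r^{rk}$ choices in (1). No projection in (2) contains $F_2$,
since otherwise Lemma~\ref{grid} would give harmonious patterns with different
values of $\sigma_i\sigma_j$. By Theorem~\ref{GP}, there are $e^{O(k)}$ choices
in (2). The number of all $(t+1)$-matchings of size $k$ is at most
$e^{O(k)}k^{tk}$. So Corollary~\ref{count} gives
$z_\cP(n)=O(n^{1/(r-t)})$. A $t$-cube in $\cP$ supplies the matching lower
bound.

Now suppose that $t\ge1$ and some projection in (3) contains $F_{t+1}$. Take
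the patterns $P_\eps$ with $\eps_1=1$ from Lemma~\ref{grid}. By the definition
of linking, $\sigma(P_\eps)$ arises from $\sigma(P_{(1,\dots,1)})$ by reversing
the signs on the classes where $\eps$ is negative. All these vectors are
constant on blocks, so no block meets two classes. Hence the $P_\eps$ form a
$t$-cube. Thus, if $\cP$ contains no $t$-cube, Theorem~\ref{GP} applies in (3)
as well, and we use Corollary~\ref{count} with $x=t-1/t$.
\end{proof}

\subsection{Gallai colorings and proof of Theorem~\ref{triplets}}
Suppose that the edges of $K_k$, $k\ge2$, are colored with three colors and no
triangle gets all three. By Gallai's theorem \cite{Ga} (see also \cite{GS}),
one of the colors forms a disconnected graph on the $k$ vertices.

\begin{proof}[Proof of Theorem~\ref{triplets}]
If $\cP$ has no harmonious pair, then $t(\cP)=0$, and if it has exactly one,
then $t(\cP)=1$. Theorem~\ref{cubes} covers both cases. So let
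$\cP=\{P,Q,R\}$ be mutually harmonious. The class of $i$ is determined by the
pair $(\sigma_i(P)\sigma_i(Q),\sigma_i(P)\sigma_i(R))$, and classes are unions
of blocks. As the patterns are distinct, there are three or four classes. There
are three exactly when $\cP$ is a $2$-cube with one pattern removed, and then
Corollary~\ref{diff} applies with $t=0$ and $u=2$.

Assume there are four classes. We have $a_\cP(k)\ge a_{\{P,Q\}}(k)=k!$, so it
suffices to show that $a_\cP(k)\le C^kk!$. For any choice of signs, the vectors
$\pm\sigma(P),\pm\sigma(Q),\pm\sigma(R)$ all agree in some coordinate. They
cannot be the sign vectors of $f-e$, $g-f$, and $e-g$, whose sum is zero. So no
three edges form all three patterns.

By Gallai's theorem, in a $\cP$-clique of size at least two the graph of one
pattern, say $R$, has $h\ge2$ components. Let $e,f$ form $R$, and let $g$ lie
in another component. Then $g$ forms the same pattern, say $P$, with both $e$
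and $f$. Moreover $\sgn(g-e)=\sgn(g-f)$, since otherwise
$\sgn(f-e)=\pm\sigma(P)$. Hence the sign vector of the difference is constant
between any two components. The clique is therefore determined by the clique on
$h$ representatives and by the cliques on the components, listed from the left.
The former uses only two patterns, so there are at most $3\,h!$ choices for it.

Iterating, we get a rooted plane tree with $k$ leaves whose inner vertices have
$h_1,h_2,\ldots\ge2$ children, where $\sum_i(h_i-1)=k-1$. There are at most
$16^k$ such trees. Since $h!\,h'!\le(h+h'-1)!$, each of them accounts for at
most $\prod_i(3\,h_i!)\le3^kk!$ cliques.
\end{proof}

\subsection{Dyadic intervals}
A \emph{dyadic interval} has the form $[i2^{-j},(i+1)2^{-j})$ with
$i,j\in\mathbb Z$. For an edge $e$, let $D(e)$ be the shortest one that
contains it.

\begin{proof}[Proof of Proposition~\ref{clean}]
Place the vertices at $0,\dots,rn-1$. Label an edge $e$ by the lengths of
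$D(e_j,e_{j+1})$, $j=1,\dots,r-1$. There are at most
$\lceil\log_2(rn)\rceil^{r-1}$ labels. It suffices to show that edges $e,f$
with equal labels form a concatenation of blocks. We use induction on $r$, the
case $r=1$ being trivial.

The label has a unique largest entry, say the $j$-th, and it equals
$|D(e)|=|D(f)|$. If $D(e)\ne D(f)$, the pattern is $A^rB^r$. Otherwise the
midpoint of $D(e)$ separates the first $j$ vertices of both edges from the
rest, and induction applies on each side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
In view of Theorem~\ref{cubes}, we only need to show that
$\E z_\cP(n)=O(\sqrt n)$ when $\cP$ consists of all $3$-patterns except two
$3$-partite ones. These two agree in $\sigma_i\sigma_j$ for some $i<j$, and no
other $3$-partite pattern has the same value of $\sigma_i\sigma_j$. Let $\cP'$
consist of the members of $\cP$ that begin with $AB$. We claim that
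\begin{equation}\label{half}
\E z_{\cP'}(n)=O(\sqrt n).
\end{equation}

Let $(i,j)=(2,3)$. In a $\cP'$-clique the left ends precede all other vertices.
The projection onto $\{2,3\}$ avoids a fixed one of $ABAB$ and $ABBA$, and such
$2$-matchings are counted by the Catalan numbers. So
$a_{\cP'}(k)\le4^kk!$, and \eqref{half} follows.

Let $i=1$. There is a sign $\eps$ such that $x,y\in\Delta$ conflict for $\cP'$
whenever $x_2<y_j<x_3$ and $\eps(y_1-x_1)>0$. Indeed, if such a pair begins
with $AB$, it is $3$-partite, and $\eps$ determines $\sigma_1\sigma_j$. Take a
$(1/n)$-sparse set $U$, and let $H(u,\xi)$ be the area of
$\{y\in U:y_j=\xi,\ \eps(y_1-u)>0\}$. In each plane $x_j=\xi$, the points
$x\in U$ with $H(x_1,x_j)\le n^{-1/2}$ have area at most $n^{-1/2}$. Discard
them. Now fix the two coordinates other than $x_j$, and let $G$ be the set of
remaining values of $x_j$. For each $x_j\in G$, sparseness gives
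\[
\frac1n\ge\int_{x_2}^{x_3}H(x_1,\xi)\,d\xi\ge n^{-1/2}\,|G\cap(x_2,x_3)|.
\]
Letting $x_j$ tend to $\inf G$ if $j=2$, or to $\sup G$ if $j=3$, we get
$|G|\le n^{-1/2}$. So $U$ has volume at most $2n^{-1/2}$, and
Theorem~\ref{main} gives \eqref{half}.

Finally, group the edges $e\in\Delta$ of a $\cP$-clique by $D(e)$. Within a
group, the edges with one vertex in the left half of $D(e)$ form a
$\cP'$-clique. The others are handled by reflection. The number of random edges
inside an interval $D$ has mean $n|D|^3$, and given this number they form a
uniformly random matching. By \eqref{half} and Jensen's inequality,
$\E z_\cP(n)\le\sum_{\ell\ge0}2^\ell\cdot O(\sqrt{n8^{-\ell}})=O(\sqrt n)$.
\end{proof}

\section{Linear sets of patterns}\label{lin}
Let $\cP\subseteq\cR^{(r)}$, $\cS=\cS(\cP)$, and $d=d(\cP)$. If $d=r$, then
$\cP=\cR^{(r)}$ is linear and is an $(r-1)$-cube, so we assume $d<r$. A finite
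set $K\subseteq[0,1)^r$ is an \emph{$\cS$-set} if $\sgn(x-y)\in\cS$ for all
distinct $x,y\in K$. The probability that $k$ independent uniform points form
an $\cS$-set is $b_k=a_\cP(k)/(k!)^{r-1}$. By \eqref{root} and
Theorem~\ref{main}, Theorem~\ref{linear} reduces to
\begin{equation}\label{goal}
b_k^{1/k}=\Theta(k^{1-r/d})\text{ if $\cP$ is linear},\qquad
b_k^{1/k}=o(k^{1-r/d})\text{ otherwise.}
\end{equation}

\subsection{Shadows}
A \emph{grid} divides each axis into half-open intervals. For $I\subseteq[r]$,
the \emph{shadow} of $K$ on $I$ is the union of the cells of $[0,1)^I$ met by
the projection of $K$. Let $N_I(K)$ be the number of these cells. The next
proof adapts the linear algebra approach to the Sauer--Shelah lemma, which goes
back to Frankl and Pach \cite{FP}.

\begin{lemma}\label{sauer}
For every grid, every $\cS$-set $K$, and every $J\subseteq[r]$ with $|J|\ge d$,
\[
N_J(K)\le\sum_{I\subseteq J,\ |I|=d}N_I(K).
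\]
\end{lemma}

\begin{proof}
The functions on $K$ that depend only on the cell of $x_J$ form a space of
dimension $N_J(K)$. It is spanned by the products $\prod_{i\in I}h_i$ with
$I\subseteq J$, where $h_i$ is the indicator of $x_i\ge c_i$ for a division
point $c_i$. It suffices to show that the products with $|I|\le d$ span it.

Let $|I|=d+1$. Some sign vector $\tau$ on $I$ does not occur in $\cS$. Put
$h_i^+=h_i$ and $h_i^-=1-h_i$. One of $\prod_{i\in I}h_i^{\tau_i}$ and
$\prod_{i\in I}h_i^{-\tau_i}$ vanishes on all of $K$, since otherwise the
difference of two points would have signs $\tau$ on $I$. Expanding it, we
express $\prod_{i\in I}h_i$ through its proper sub-products. Longer products
are shortened by repeating this step.
\end{proof}

From now on $m$ is a power of two. Unless stated otherwise, each axis is
divided into $m$ equal parts. Let $T$ be a power of two. An $\cS$-set $K$ is
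\emph{$T$-degenerate} if
\begin{itemize}
\item[(a)] $N_I(K)\le T^{-2d}m^d$ for all $d$-element sets $I$, or
\item[(b)] there are $d$-element sets $I,I'$ with $|I\cup I'|=d+1$ such that
$N_I(K)\le T^{-2d}m^d$ and $N_{I'}(K)=|K|$.
\end{itemize}

\begin{lemma}\label{cover}
There is $C=C(r)$ with the following properties.
\begin{enumerate}
\item Some family of at most $e^{Cm^d}$ sets, each of volume at most
$Cm^{d-r}$, includes a superset of every $\cS$-set.
\item For $m\ge m_0(T)$, some family of at most $e^{Cm^d}$ sets, each of volume
at most $Cm^{d-r}/T$, includes a superset of every $T$-degenerate $\cS$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
We count shadows by Klazar's halving argument \cite{Kl}: when all intervals of
a grid are halved, a shadow with $h$ cells can be refined in at most
$2^{2^rh}$ ways. In the grid with $m/2^\ell$ parts on each axis,
Lemma~\ref{sauer} gives $N_{[r]}(K)\le\binom rd(m/2^\ell)^d$. Summing over
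$\ell$, we see that $\cS$-sets have $e^{O(m^d)}$ shadows on $[r]$, each of
volume at most $\binom rdm^{d-r}$. This proves (1). In case (a) the volume of
the shadow is at most $\binom rdT^{-2d}m^{d-r}$, which is enough for (2).

In case (b) write $J=I\cup I'=I\cup\{j\}$. Consider the skew grid on $[0,1)^J$
with $Tm$ equal parts on each axis in $I$, and $m/T^{d-1}$ on axis $j$. Coarsen
it $\ell$ times by a factor of two. By Lemma~\ref{sauer}, the shadow of $K$ on
$J$ then has at most
\[
\min\{T^{-d}m^d,\ (Tm/2^\ell)^d\}+d\,(m/2^\ell)^d\le(d+1)2^{-\ell/2}m^d
\]
cells; we bounded the minimum by the geometric mean. Once axis $j$ has a single
part, the grid has only $T^{d^2}$ cells. So for large $m$ there are
$e^{O(m^d)}$ possible skew shadows $W$, with a constant independent of $T$. A
skew cell has volume $m^{-d-1}/T$, so $W$ has volume at most $(d+1)/(Tm)$.

Let $V$ be the ordinary shadow of $K$ on $[r]$. Its cells have distinct
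projections onto $I'$. Hence the section of $V$ over any point of $[0,1)^J$ has
volume at most $m^{d+1-r}$. The set $\{x\in V:x_J\in W\}$ contains $K$ and has
volume at most $(d+1)m^{d-r}/T$. There are $e^{O(m^d)}$ sets of this form.
\end{proof}

\subsection{Tangent spaces}
Let $O_\cS$ be the union of the closed orthants with sign vectors in $\cS$. We
use a theorem of Chabrillac and Crouzeix \cite{CC}: a real function on $\RR^d$
that is non-decreasing in each variable is differentiable almost everywhere.

\begin{lemma}\label{tangent}
Let $\nu$ be a probability measure on $[0,1]^r$ whose projection onto any $d$
coordinates has a bounded density. If its support $\Sigma$ satisfies
$\Sigma-\Sigma\subseteq O_\cS$, then $\cP$ is linear.
\end{lemma}

\begin{proof}
Write $\bar x=x_{[d]}$. For $j>d$, the symmetric set $\cS$ misses a sign vector
of the form $(\tau,-1)$ on $[d]\cup\{j\}$. With $\sup\emptyset=0$, put
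\[
\varphi_j(u)=\sup\{y_j:\ y\in\Sigma,\ \tau_i(u_i-y_i)>0\text{ for all }i\le d\}.
\]
After reflecting some axes, $\varphi_j$ is non-decreasing in each variable. By
the choice of $\tau$,
\begin{equation}\label{sand}
\varphi_j(\bar x)\le x_j\le\varphi_j(\bar x+\eta\tau)
\qquad\text{for all }x\in\Sigma,\ \eta>0.
\end{equation}
By \cite{CC} and Lebesgue's differentiation theorem, there is $x^0\in\Sigma$
with three properties. All $\varphi_j$ are differentiable at $u=\bar x^0$. The
point $u$ is a density point of $\{\bar x:x\in\Sigma\}$. Finally,
$\Sigma_\rho=\{x\in\Sigma:|\bar x-u|\le\rho\}$ has
$\nu(\Sigma_\rho)=\Omega(\rho^d)$ as $\rho\to0$.

Let $L$ be the graph of the derivative of $(\varphi_{d+1},\dots,\varphi_r)$ at
$u$. By \eqref{sand}, $\Sigma_\rho$ lies within distance $O(\rho)$ of $x^0$ and
within distance $o(\rho)$ of $x^0+L$. If $L$ did not project onto some $d$
coordinates, the corresponding projection of $\Sigma_\rho$ would have volume
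$o(\rho^d)$. This would contradict the bounded density, so $L$ is generic.
Since $u$ is a density point, every vector of $L$ is a limit of vectors
$(x-x^0)/\rho$ with $x\in\Sigma$ and $\rho>0$. Thus $L\subseteq O_\cS$, and so
$\cT(L)\subseteq\cS$.

Suppose that $\sigma\in\cS\setminus\cT(L)$. The half-spaces
$\{x\in L:\sigma_ix_i>0\}$ have no common point. By Helly's theorem, some $d+1$
of them have none. On these $d+1$ coordinates $L$ projects onto a hyperplane
whose normal has no zero entry. Such a hyperplane misses just two opposite open
orthants, which must be those given by $\pm\sigma$. Then $\cS$ shows all sign
vectors on $d+1$ coordinates, a contradiction.
\end{proof}

\subsection{Proofs of Theorem~\ref{linear} and Corollary~\ref{hard}}
\begin{proof}[Proof of Theorem~\ref{linear}]
We prove \eqref{goal}. Choose $m$ with $k\le m^d<2^dk$. Lemma~\ref{cover}(1)
gives $b_k\le e^{Cm^d}(Cm^{d-r})^k$, so $b_k^{1/k}=O(k^{1-r/d})$.

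Let $\cS=\cT(L)$ with $L$ generic. A non-zero vector of $L$ has fewer than $d$
zero coordinates, and a small move within $L$ gives them arbitrary signs. So it
lies in no closed orthant with sign vector outside $\cS$. By compactness, the
unit sphere of $L$ is at a positive distance from these orthants. On the
translate of $L$ through the center of the cube, choose $k$ points of
$[\frac14,\frac34]^r$ at mutual distances $\Omega(k^{-1/d})$. Move each of them
by at most $ck^{-1/d}$, with $c>0$ small. Almost every outcome is an
$\cS$-set. Hence $b_k\ge k!\,(c'k^{-r/d})^k$, which settles the linear case.

It remains to show that $\cP$ is linear if $b_k\ge(cm^{d-r})^k$ for some $c>0$
and infinitely many $k$. Fix $\alpha>0$ and $T$. By Lemma~\ref{cover}, for
large $k$ the probability that $k$ random points form an $\cS$-set with a
$T$-degenerate subset of size at least $\alpha k$ is at most
\[
2^ke^{2Cm^d}(Cm^{d-r})^kT^{-\alpha k}\le(C'T^{-\alpha}m^{d-r})^k,
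\]
where $C'=C'(r)$. Let $q=\binom rd$ and $\alpha_0=1$. For $i=1,\dots,q$ choose
a power of two $T_i$ with $C'T_i^{-\alpha_{i-1}}\le c/2$, and put
$\alpha_i=T_i^{-2d}$. Then, for infinitely many $k$, there is an $\cS$-set
$K_0$ of size $k$ that has, for each $i$, no $T_i$-degenerate subset of size at
least $\alpha_{i-1}k$.

As (a) fails for $K_0$, some $I_1$ has $N_{I_1}(K_0)>\alpha_1m^d$. Keep one
point for each cell of this shadow, and call the result $K_1$. List the other
$d$-element sets as $I_2,\dots,I_q$, so that each shares $d-1$ elements with an
earlier one. Suppose that $K_{i-1}$ has more than $\alpha_{i-1}m^d$ points, and
that they lie in distinct cells on each of $I_1,\dots,I_{i-1}$. As (b) fails
for $K_{i-1}$ and $T_i$, we have $N_{I_i}(K_{i-1})>\alpha_im^d$. Keeping one
point for each of these cells gives $K_i$.

The uniform distribution on $K_q$ gives mass at most $\alpha_q^{-1}m^{-d}$ to
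every cell on every $d$ coordinates. Let $\nu$ be a weak limit of these
distributions along a subsequence. Its $d$-dimensional projections have
densities at most $\alpha_q^{-1}$. Differences of points in its support lie in
the closed set $O_\cS$. By Lemma~\ref{tangent}, $\cP$ is linear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hard}]
We use standard facts about uniform oriented matroids of rank three \cite{OM}.
Lift a simple arrangement of $r$ pseudolines from the projective plane to the
sphere. The sign vectors of its regions form a symmetric set $\cS$ of size
$2\binom r2+2$ and VC-dimension three, computable in polynomial time. The
arrangement is stretchable if and only if $\cS=\cT(L)$ for a generic
three-dimensional $L$. Stretchability of simple arrangements is NP-hard, by the
work of Mn\"ev \cite{Mn} and Shor \cite{Sh}. Apply Theorem~\ref{linear} to the
set $\cP$ with $\cS(\cP)=\cS$.
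\end{proof}

\section{Rectangles and boxes}\label{rect}
In this section we estimate $w_\cP$ directly. We write $|\cdot|$ for Lebesgue
measure; on $\Delta$ it equals $\mu/r!$.

\subsection{Light edges}
Let $r=2p$ and write edges as $e=(X,Y)$, with $X=(x_1,\dots,x_p)$ and
$Y=(y_1,\dots,y_p)$. Fix a Borel set $E\subseteq[0,1]^2$ and $0<s<1/2$. Call
$e$ \emph{light} if all its marks lie in $E$ and $|R(e)\cap E|\le s$.

\begin{lemma}\label{light}
The light edges have measure $O(s^{p-1}\log(1/s))$. For $K\ge1$, those with
$|R(e)|>Ks$ have measure $O(K^{-1/(p+1)}s^{p-1}\log(1/s))$. The constants
depend on $p$ only.
\end{lemma}

\begin{proof}
We start with a remark on a Borel set $G\subseteq[0,1]$. Consider the
increasing $p$-tuples in $G$ whose convex hull meets $G$ in measure at most
$\gamma$. If the hull contains a given point, all entries are confined to a set
of measure at most $2\gamma$. Therefore:
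\begin{itemize}
\item[(i)] if one entry is fixed, the others range over volume
$O(\gamma^{p-1})$;
\item[(ii)] the tuples with a hull of length at least $a$ have volume
$O(\gamma^p/a)$, since such a hull contains a multiple of $a$.
\end{itemize}

Let $a,b$ be powers of $1/2$ and put $\eta=s/(ab)$. We claim that the light
edges with $a\le x_p-x_1<2a$ and $b\le y_p-y_1<2b$ have volume
\begin{equation}\label{shape}
O\big(s^{p-1}\min\{\eta,1/\eta\}^{1/(p+1)}\big).
\end{equation}
At most $i+1$ pairs $(a,b)$ have $ab=2^{-i}$, so summing \eqref{shape} proves
the lemma.

For $\eta\ge1$ the trivial bound $O((ab)^{p-1})$ is enough. Let $\eta<1$ and
put
\[
\beta_Y(\xi)=|\{y\in[y_1,y_p]:(\xi,y)\in E\}|,\qquad
\beta=\min_i\beta_Y(x_i),\qquad \beta_0=b\,\eta^{1/(p+1)}.
\]
A light edge satisfies $\int_{x_1}^{x_p}\beta_Y\le s$.

For the edges with $\beta\ge\beta_0$, first choose $Y$, from a set of volume
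$O(b^{p-1})$. Then apply (ii) to $X$, with $G=\{\beta_Y\ge\beta_0\}$ and
$\gamma=s/\beta_0$. The total volume is
$O(b^{p-1}(s/\beta_0)^p/a)=O(s^{p-1}\eta^{1/(p+1)})$.

Next consider the edges with $\beta'\le\beta<2\beta'$, the minimum being
attained at $x_i$. First choose $x_i$. By (ii), applied to the section of $E$
over $x_i$, the possible $Y$ have volume $O((\beta')^p/b)$. By (i), with
$G=\{\beta_Y\ge\beta'\}$, the rest of $X$ ranges over volume
$O((s/\beta')^{p-1})$. The product is $O(s^{p-1}\beta'/b)$. Summing over
$\beta'=\beta_0/2,\beta_0/4,\dots$ gives $O(s^{p-1}\eta^{1/(p+1)})$. By (ii),
the edges with $\beta=0$ form a null set. This proves \eqref{shape}.
\end{proof}

\subsection{Proof of Theorem~\ref{logs}}
\begin{proof}[Proof for $\cB_p$]
Let $U$ be the set of all edges with $|R(e)|\le s$. Describe an edge by its
position $(x_1,y_1)$ and its gaps $x_{i+1}-x_i$, $y_{i+1}-y_i$. The admissible
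gap vectors have volume of order
\[
\iint_{0<a,b<1,\ ab\le s}(ab)^{p-2}\,da\,db=\Theta(s^{p-1}\log(1/s)).
\]
The same holds if both sides are required to be at most $1/4$, in which case
every position in $(0,\frac14)\times(\frac12,\frac34)$ is available. So
$\mu(U)=\Theta(s^{p-1}\log(1/s))$. Given $e\in U$ and the gaps of $f\in U$, the
positions of $f$ that cause a conflict have area at most $2p^2s$. Thus $U$ is
$O(s^p\log(1/s))$-sparse. Taking $s=c(n\log n)^{-1/p}$ with $c$ small, we get
$w_{\cB_p}(n)=\Omega((n\log n)^{1/p})$.

Conversely, let $U$ be any $(1/n)$-sparse set. For $q\in[0,1]^2$ put
$\chi(q)=\mu\{f\in U:q\in R(f)\}$, and let $E=\{\chi\le1/n\}$. By sparseness,
all marks of all edges of $U$ lie in $E$. Moreover,
$\int_U|R(e)\cap E|\,d\mu(e)=\int_E\chi\le1/n$. Hence
\begin{equation}\label{heavy}
n\,\mu\{e\in U: e\text{ is not light}\}\le1/s .
\end{equation}
With $s=(n\log n)^{-1/p}$, Lemma~\ref{light} now gives
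$n\mu(U)=O((n\log n)^{1/p})$. Apply Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof for $\cB_3^*$]
The logarithm above came from using all widths of rectangles at once. We show
that this is impossible when the triples $X$ must avoid $AABABB$.

Let $U$ be $(1/n)$-sparse for $\cB_3^*$, and hence for $\cB_3$. Fix $\eps>0$
and let $s=\eps^{-1}(n\log n)^{-1/3}$. By \eqref{heavy} and Lemma~\ref{light},
there is $K=K(\eps)$ such that $U'=\{e\in U:|R(e)|\le Ks\}$ satisfies
$n\mu(U\setminus U')\le2\eps(n\log n)^{1/3}$. By Theorem~\ref{main}, it
suffices to show that, uniformly in $U$,
\begin{equation}\label{small}
\mu(U')=o(s^2\log n).
\end{equation}

For a dyadic interval $D$ let $U_D=\{(X,Y)\in U':D(X)=D\}$. Given $X$, the
possible $Y$ have volume at most $(Ks)^2/(x_3-x_1)^2$. The integral of
$(x_3-x_1)^{-2}$ over the triples with $D(X)=[0,1)$ is finite. By scaling,
$\mu(U_D)=O(s^2|D|)$. Also $\mu(U_D)=O(|D|^3)$. So the intervals shorter than
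$s\log^2n$ contribute $O(s^2\log\log n)$ to $\mu(U')$ in total.

Fix $\eta>0$. Call an edge of $U_D$ \emph{regular} if $x_2-x_1$ and $x_3-x_2$
are both at least $2^{2-h}|D|$. By the convergence of the same integral, we can
choose a constant $h$ so that the other edges of $U_D$ have measure at most
$\eta s^2|D|$. Call $D$ \emph{rich} if $|D|\ge s\log^2n$ and the regular edges
of $U_D$ have measure at least $\eta s^2|D|$. We will show that
\begin{equation}\label{rich}
\sum_{D\text{ rich}}|D|=O(1).
\end{equation}
This gives $\mu(U')\le2\eta s^2\log_2n+O(s^2\log\log n)$, and hence
\eqref{small}.

Let $G_j$ be the set of coordinates $x_3$ of regular edges with
$|D(X)|\ge2^{h-j}$. It is a projection of a Borel set, so it is measurable. Let
$F_j$ be its indicator function, averaged over the dyadic intervals of length
$2^{-j}$. Since $G_j\subseteq G_{j+h}$, we have
$\int F_jF_{j+h}\ge\int F_j^2$. Therefore
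\begin{equation}\label{energy}
\sum_{j\ge0}\int(F_{j+h}-F_j)^2
\le\sum_{j\ge0}\Big(\int F_{j+h}^2-\int F_j^2\Big)\le h.
\end{equation}

Let $D$ be rich, with $|D|=2^{-j}$, and cut it into $2^h$ equal parts. For a
regular edge of $U_D$ with given $X$, the possible $Y$ have volume
$O(s^2/|D|^2)$. Hence $\eta s^2|D|=O(s^2|G_{j+h}\cap D|)$. So $F_{j+h}\ge c$ on
one of the parts, for a constant $c>0$.

On the other hand, for large $n$ some part $D'$ contains the first vertices of
a set $V\subseteq U_D$ of regular edges with
$\mu(V)\ge2^{-h}\eta s^2|D|>1/n$. By regularity, $D'$ is not the last part. Let
$D''$ be the next one. Suppose that $x_3\in G_{j+h}\cap D''$, and let $(X,Y)$
be an edge that puts $x_3$ in $G_{j+h}$. For every $(X',Y')\in V$, regularity
of both edges gives $x_2<x_1'<x_3<x_2'$, so $X$ and $X'$ form $AABABB$.
Projections of collectable patterns are collectable, and $AABABB$ is not. Thus
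$(X,Y)$ conflicts with all of $V$, contrary to sparseness.

Hence $F_{j+h}=0$ on $D''$. Since $F_j$ is constant on $D$, we get
$\int_D(F_{j+h}-F_j)^2\ge2^{-h-2}c^2|D|$. Now \eqref{rich} follows from
\eqref{energy}.
\end{proof}

\subsection{Disjoint boxes}
\begin{proof}[Proof of Proposition~\ref{boxes}]
The lower bound is in \cite{CLSW}. Let $r=2d$, attach the box
$\prod_i[x_{2i-1},x_{2i}]$ to each edge $x$, and let $\cP$ consist of the
patterns with disjoint boxes. The edges whose $i$-th interval lies in
$(\frac{i-1}d,\frac id)$ for all $i$ have positive measure, and after rescaling
they give random boxes. By Theorem~\ref{main}, it suffices to show that every
$\delta$-sparse set $U$ has $\mu(U)=O(\sqrt\delta)$.

For $u\in\mathbb N^d$ write $\|u\|=\sum_iu_i$. If the box of an edge has side
lengths in $[2^{1-u_i},2^{2-u_i})$, assign to it the first product $D$ of
dyadic intervals of lengths $2^{-u_i}$ that it contains. We say that $D$ has
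\emph{shape} $u$. The edges of $U$ assigned to $D$ form a set $U_D$ with
$\mu(U_D)=O(|D|^2)$. Let $f_u$ equal $\mu(U_D)/|D|$ on each $D$ of shape $u$,
and put $F=\sum_uf_u$. Then $f_u=O(2^{-\|u\|})$ and $\int F=\mu(U)$.

If $D,D'$ have shapes $u,v$ and intersect, then all of $U_D$ conflicts with all
of $U_{D'}$. Also $|D||D'|=2^{-\|u\wedge v\|}|D\cap D'|$, where $u\wedge v$ is
the coordinatewise minimum. Therefore
\begin{equation}\label{pairs}
\delta\mu(U)\ge\int\sum_{u,v}2^{-\|u\wedge v\|}f_uf_v .
\end{equation}

Let $\ell$ be an integer. If $\|v\|\le\|u\|=\ell+j$ and
$\|u\wedge v\|\ge\ell$, then $|u_i-v_i|\le j$ for all $i$. For given $v$ and
$j\ge0$ this leaves at most $(2j+1)^d$ vectors $u$. So, at every point, the sum
of $f_uf_v$ over the pairs with $\|u\wedge v\|\ge\ell$ is at most
$C2^{-\ell}F$. Where $F>0$, choose $\ell$ with $F/4<C2^{-\ell}\le F/2$. The
other pairs then have $\sum f_uf_v\ge F^2/2$, so the integrand in \eqref{pairs}
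is at least $F^3/(8C)$. By Jensen's inequality,
$\delta\mu(U)\ge\mu(U)^3/(8C)$.
\end{proof}

\section{Open problems}\label{open}

\subsection{Orders of magnitude}
Theorem~\ref{main} identifies the order of $z_\cP(n)$ with that of a
deterministic function, but it does not describe all functions that arise. We
have not proved that $\log w_\cP(n)/\log n$ always converges. Is the order
always $n^\gamma(\log n)^\beta$? Can $\gamma$ be irrational? In the non-linear
case of Theorem~\ref{linear}, is the saving always a power of $n$?

\subsection{Constants}
Although $z_\cP(n)$ is concentrated around its mean, our method loses a
constant factor in estimating that mean. We do not know whether
$\E z_\cP(n)/n^{1/(r-t)}$ converges for every $t$-cube. It does for $t=0$
\cite{AJKS} and for $t=r-1$ \cite{DGPR}.

\begin{thebibliography}{99}

\bibitem{AJKS} M. Anastos, Z. Jin, M. Kwan, and B. Sudakov, \emph{Extremal,
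enumerative and probabilistic results on ordered hypergraph matchings},
arXiv:2308.12268.

\bibitem{BBM} J. Balogh, B. Bollob\'as, and R. Morris, \emph{Hereditary
properties of partitions, ordered graphs and ordered hypergraphs}, European J.
Combin. 27 (2006).

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White, and
G. M. Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press,
1999.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration
Inequalities}, Oxford University Press, 2013.

\bibitem{Br} G. Brightwell, \emph{Random $k$-dimensional orders: width and
number of linear extensions}, Order 9 (1992).

\bibitem{CC} Y. Chabrillac and J.-P. Crouzeix, \emph{Continuity and
differentiability properties of monotone real functions of several real
variables}, Math. Programming Stud. 30 (1987).

\bibitem{CLSW} E. G. Coffman, Jr., G. S. Lueker, J. Spencer, and
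P. M. Winkler, \emph{Packing random rectangles}, Probab. Theory Related Fields
120 (2001), 585--599.

\bibitem{DGPR} A. Dudek, J. Grytczuk, J. Przyby{\l}o, and A. Ruci\'nski,
\emph{Homogeneous substructures in random ordered hyper-matchings},
arXiv:2507.20374.

\bibitem{DGPR2} A. Dudek, J. Grytczuk, J. Przyby{\l}o, and A. Ruci\'nski,
\emph{Homogeneous substructures in random ordered uniform matchings},
arXiv:2601.13906.

\bibitem{DGR} A. Dudek, J. Grytczuk, and A. Ruci\'nski,
\emph{Erd\H{o}s--Szekeres type theorems for ordered uniform matchings},
J. Combin. Theory Ser. B 170 (2025).

\bibitem{FP} P. Frankl and J. Pach, \emph{On the number of sets in a null
$t$-design}, European J. Combin. 4 (1983).

\bibitem{Ga} T. Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math.
Acad. Sci. Hungar. 18 (1967).

\bibitem{GRS} R. L. Graham, B. L. Rothschild, and J. H. Spencer, \emph{Ramsey
Theory}, 2nd ed., Wiley, 1990.

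\bibitem{GP} B. Gunby and D. P\'alv\"olgyi, \emph{Asymptotics of pattern
avoidance in the Klazar set partition and permutation-tuple settings}, European
J. Combin. 82 (2019); arXiv:1707.07809.

\bibitem{GS} A. Gy\'arf\'as and G. Simonyi, \emph{Edge colorings of complete
graphs without tricolored triangles}, J. Graph Theory 46 (2004).

\bibitem{Kl} M. Klazar, \emph{The F\"uredi--Hajnal conjecture implies the
Stanley--Wilf conjecture}, in Formal Power Series and Algebraic Combinatorics,
Springer, 2000.

\bibitem{KM} M. Klazar and A. Marcus, \emph{Extensions of the linear bound in
the F\"uredi--Hajnal conjecture}, Adv. in Appl. Math. 38 (2007).

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs
without $4$-cycles}, Discrete Math. 41 (1982).

\bibitem{KLRS} Y. Kohayakawa, S. J. Lee, V. R\"odl, and W. Samotij, \emph{The
number of Sidon sets and the maximum size of Sidon sets contained in a sparse
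random set of integers}, Random Structures Algorithms 46 (2015).

\bibitem{Mn} N. E. Mn\"ev, \emph{The universality theorems on the
classification problem of configuration varieties and convex polytopes
varieties}, in Topology and Geometry: Rohlin Seminar, Lecture Notes in Math.
1346, Springer, 1988.

\bibitem{MS} R. Morris and D. Saxton, \emph{The number of $C_{2\ell}$-free
graphs}, Adv. Math. 298 (2016).

\bibitem{Sh} P. W. Shor, \emph{Stretchability of pseudolines is NP-hard}, in
Applied Geometry and Discrete Mathematics, DIMACS Ser. 4, Amer. Math. Soc.,
1991.

\end{thebibliography}
\end{document}
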